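# The second homology of current Lie algebras: a short proof of the corrected formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zusmanovich's four-term formula for $H_2(L\otimes A)$ is false as stated, as Cornulier observed. It becomes true when a fifth term is added, and in that form it expresses a theorem of Neeb and Wagemann. We give a short proof of the corrected formula under exactly the original hypotheses. The proof consists of one long exact sequence, one computation of coinvariants and the evaluation of one boundary. We also determine precisely when the four-term formula holds.

## 1. Introduction

Throughout, $K$ is a field of characteristic $\ne2$, $L$ is a Lie algebra over $K$, and $A$ is a commutative associative unital $K$-algebra. There are no finiteness assumptions. We write $xa$ for $x\otimes a$. The current algebra $\mathfrak g=L\otimes A$ has bracket $[xa,yb]=[x,y]ab$. Put

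- $V=L/[L,L]$ and $B=S^2L/(L\cdot S^2L)$;
- $I=\ker(S^2A\to A)$, the kernel of multiplication;
- $T=\operatorname{span}\{ab\wedge c+bc\wedge a+ca\wedge b\}\subseteq\Lambda^2A$ and $HC_1(A)=\Lambda^2A/T$.

### Previous results

The main theorem of Zusmanovich [Z1, Theorem 0.1] asserts an isomorphism of vector spaces

$$
H_2(L\otimes A)\cong (H_2(L)\otimes A)\oplus(B\otimes HC_1(A))\oplus(\Lambda^2V\otimes I)\oplus(S^2V\otimes T).\tag{Z}
$$

For finite-dimensional semisimple $L$ in characteristic zero, this is classical [KL, Ka]. Haddi [H] had also studied general $L$ in characteristic zero.

**Formula (Z) is false in general, so it cannot be proved as printed.** Neeb and Wagemann [NW] determined $H^2(L\otimes A)$ correctly and found additional "coupled" cocycles. Cornulier [C] restated their results in homology, noticed that they contradict (Z), and checked a counterexample over $\mathbb C$.

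Section 3 gives a finite-dimensional counterexample over every field of characteristic $\ne 2$. It also applies to the later, shorter argument in [Z2, §1], which for unital $A$ leads to the cohomological form of (Z). The simplest valid proof in the general case that I know of is therefore that of [NW].

### The corrected statement

Let $\Omega$ be the module of Kähler differentials of $A$ over $K$, and let $dA\subseteq\Omega$ be the subspace of exact differentials. The *Koszul map* [Ko] is

$$
\eta:\Lambda^3L\to B,\qquad x\wedge y\wedge z\mapsto\text{the class of }[x,y]\vee z .
$$

Let $Z_3(L)\subseteq\Lambda^3L$ be the space of 3-cycles, and put

$$
B_0=\eta(Z_3(L))\ \subseteq\ B'=\eta(\Lambda^3L)\ \subseteq\ B .
$$

**Theorem.** *There is an exact sequence, natural in $L$ and $A$,*

$$
0\to\frac{B'\otimes\Omega}{B_0\otimes dA}\to H_2(L\otimes A)\to (H_2(L)\otimes A)\oplus(\Lambda^2V\otimes I)\oplus(S^2V\otimes\Lambda^2A)\to0.\tag{1}
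$$

*Consequently, as vector spaces,*

$$
\begin{aligned}
H_2(L\otimes A)\cong{}&(H_2(L)\otimes A)\oplus(B\otimes HC_1(A))\oplus(\Lambda^2V\otimes I)\oplus(S^2V\otimes T)\\
&\oplus\big((B'/B_0)\otimes dA\big).
\end{aligned}\tag{2}
$$

### What is new

The contribution is the proof. The result itself is due to Neeb and Wagemann, whose exact sequence [NW, §4] is the dual form of (1).

Their proof splits $\Lambda^2\mathfrak g$ into three summands, which the boundaries do not respect. It determines the space of boundaries through a series of explicit identities, the key one being a combination of six boundaries [NW, Lemma 2.2]. It then classifies the cocycles and finally assembles the exact sequence.

Here we observe that the kernel of $H_2(\mathfrak g)\to H_2(L)\otimes A$ is a quotient of a space of *coinvariants*. These coinvariants can be read off from the definition of the action, which is formula (5) below. The module $\Omega$ then appears directly as $J/J^2$, and the term missing from (Z) is accounted for by a connecting homomorphism. No combination of boundaries has to be found, and no classification of cocycles, free presentation or spectral sequence is needed.

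Some ingredients have precedents. The kernel just mentioned is the "welding module" of Cornulier and Tessera [CT], who also relate it to invariant forms. The flip of $A\otimes A$ and the ideal $J$ are used in [NW, §1].

Besides the long exact homology sequence, we use two textbook facts about $\Omega$ (see [Lo, §§1.1, 1.3, 2.1]).

- The ideal $J=\ker(A\otimes A\to A)$ is generated by the elements $\Delta a=1\otimes a-a\otimes1$. One has $\Omega=J/J^2$, with $da$ the class of $\Delta a$.
- The map $a\wedge b\mapsto a\,db$ induces an isomorphism $HC_1(A)\cong\Omega/dA$.

## 2. Proof of the theorem

### Conventions

The Chevalley–Eilenberg boundary in low degrees is

$$
\partial(u\wedge v)=[u,v],\qquad \partial(u\wedge v\wedge w)=[u,v]\wedge w+[v,w]\wedge u+[w,u]\wedge v .
$$

For a $\mathfrak g$-module $M$, we write $M_{\mathfrak g}=M/(\mathfrak g\cdot M)$ for its coinvariants.

Superscripts $\pm$ denote the $\pm1$ eigenspaces of the flip $u\otimes v\mapsto v\otimes u$, on a tensor square or on a subquotient of it. Since $2$ is invertible, taking eigenspaces is exact. We identify $\Lambda^2U=(U\otimes U)^-$ and $S^2U=(U\otimes U)^+$ by

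$$
u\wedge v=\tfrac12(u\otimes v-v\otimes u),\qquad u\vee v=\tfrac12(u\otimes v+v\otimes u).
$$

We also identify $\mathfrak g\otimes\mathfrak g$ with $(L\otimes L)\otimes(A\otimes A)$. Its flip is the tensor product of the two flips.

*The flip on $A\otimes A$.* We have $J^+=I$ and $J^-=\Lambda^2A$. The flip is a ring automorphism which is the identity modulo $J$ and sends $\Delta a$ to $-\Delta a$. Hence **it acts on $\Omega$ by $-1$**.

*The flip on $L\otimes L$.* Let $D=(L\otimes L)_L$, so that $D^+=B$. Write $\langle x,y\rangle\in D$ for the class of $x\otimes y$. The defining relations of $D$ are

$$
\langle[x,y],z\rangle=\langle x,[y,z]\rangle .
$$

The left side is alternating in $x,y$ and the right side in $y,z$, so this expression is alternating in all three variables. It is fixed by the flip, because

$$
\langle z,[x,y]\rangle=\langle[z,x],y\rangle=\langle[x,y],z\rangle .
$$

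Thus $\eta(x\wedge y\wedge z)=\langle[x,y],z\rangle$ is well defined, and **the flip acts on $B'$ by $+1$**. Moreover, $B'$ is the image in $D$ of both $[L,L]\otimes L$ and $L\otimes[L,L]$. Hence

$$
D/B'=V\otimes V,\qquad B/B'=S^2V.\tag{3}
$$

### Step 1. Reduction to coinvariants

For $n=1,2,3$, the surjections

$$
\mu:\Lambda^n\mathfrak g\to\Lambda^nL\otimes A,\qquad x_1a_1\wedge\dots\wedge x_na_n\mapsto(x_1\wedge\dots\wedge x_n)\otimes a_1\cdots a_n
$$

commute with $\partial$. Let $R_n$ be their kernels. Then $R_1=0$, so $\partial R_2=0$.

We claim that $R_3=R_2\wedge\mathfrak g$. The inclusion $\supseteq$ is clear. Since $xa\wedge yb-x\wedge yab\in R_2$, coefficients from $A$ may be moved freely among the three factors modulo $R_2\wedge\mathfrak g$. In particular, the class of $x\wedge y\wedge za$ is alternating in $x,y,z$. So $(x\wedge y\wedge z)\otimes a\mapsto x\wedge y\wedge za$ defines an inverse of $\Lambda^3\mathfrak g/(R_2\wedge\mathfrak g)\to\Lambda^3L\otimes A$. This proves the claim.

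The definition of $\partial$ can be written as

$$
\partial(r\wedge w)=\partial r\wedge w+w\cdot r\qquad(r\in\Lambda^2\mathfrak g,\ w\in\mathfrak g).
$$

Therefore $\partial R_3=\mathfrak g\cdot R_2$. The long exact homology sequence of these three-term complexes now gives an exact sequence

$$
Z_3(L)\otimes A\xrightarrow{\ \delta\ }(R_2)_{\mathfrak g}\longrightarrow H_2(\mathfrak g)\xrightarrow{\ \mu_*\ }H_2(L)\otimes A\longrightarrow0.\tag{4}
$$

### Step 2. The coinvariants

Let $M=L\otimes L\otimes J\subseteq\mathfrak g\otimes\mathfrak g$. This is a $\mathfrak g$-submodule, since $J$ is an ideal, and $R_2=M^-$. The action commutes with the flip, so $(R_2)_{\mathfrak g}=(M_{\mathfrak g})^-$.

Since $1\otimes c=c\otimes1+\Delta c$, the action of $zc\in\mathfrak g$ on $M$ is

$$
zc\cdot(x\otimes y\otimes j)=\big(z\cdot(x\otimes y)\big)\otimes(c\otimes1)j\;+\;x\otimes[z,y]\otimes(\Delta c)j.\tag{5}
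$$

The quotient of $M$ by the elements (5) with $c=1$ is $D\otimes J$. In this quotient, the first term of (5) vanishes for every $c$, and the second terms span $B'\otimes J^2$. Hence

$$
M_{\mathfrak g}=(D\otimes J)/(B'\otimes J^2).
$$

By (3), we obtain an exact sequence

$$
0\to B'\otimes\Omega\to M_{\mathfrak g}\to V\otimes V\otimes J\to0 .
$$

The flip acts by $-1$ on all of $B'\otimes\Omega$. Taking $(-1)$-eigenspaces therefore gives the exact sequence

$$
0\to B'\otimes\Omega\to(R_2)_{\mathfrak g}\to E\to0,\tag{6}
$$

where

$$
E=(V\otimes V\otimes J)^-=(\Lambda^2V\otimes I)\oplus(S^2V\otimes\Lambda^2A).
$$

### Step 3. The connecting map

Put $\sigma(a)=\frac12(a\otimes1+1\otimes a)$. Under our identifications,

$$
x\wedge ya=(x\wedge y)\otimes\sigma(a)+\tfrac12(x\vee y)\otimes\Delta a .
$$

Consequently

$$
\begin{aligned}
\partial(x\wedge y\wedge za)&=[x,y]\wedge za-x\wedge[y,z]a-y\wedge[z,x]a\\
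&=\partial(x\wedge y\wedge z)\otimes\sigma(a)+\tfrac12\big([x,y]\vee z-x\vee[y,z]-y\vee[z,x]\big)\otimes\Delta a .
\end{aligned}
$$

Each of the three symmetric products has class $\eta(x\wedge y\wedge z)$ in $B$.

Let $\xi=\sum_i x_i\wedge y_i\wedge z_i\in Z_3(L)$. Lift $\xi\otimes a$ to $\sum_i x_i\wedge y_i\wedge z_ia$ and apply $\partial$. The terms containing $\sigma(a)$ add up to $\partial\xi\otimes\sigma(a)=0$. This leaves

$$
\delta(\xi\otimes a)=-\tfrac12\,\eta(\xi)\otimes da\in B'\otimes\Omega,\qquad\text{so}\qquad\operatorname{im}\delta=B_0\otimes dA.\tag{7}
$$

### Conclusion

By (4), (6) and (7), the map $\mu_*$ is surjective and there is an exact sequence

$$
0\to\frac{B'\otimes\Omega}{B_0\otimes dA}\to\ker\mu_*\xrightarrow{\ \pi\ }E\to0 .
$$

The map $\pi$ extends naturally to $H_2(\mathfrak g)$. Indeed, $a\otimes b\mapsto a\otimes b-\sigma(ab)$ is a projection $A\otimes A\to J$ commuting with the flip. Together with $L\to V$, it defines a map $\Lambda^2\mathfrak g\to E$ extending $R_2\to E$. This map kills boundaries, because every term of a boundary contains a bracket. The pair $(\mu_*,\pi)$ is then surjective, with the kernel stated in (1). This proves (1).

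To deduce (2), split (1) as a sequence of vector spaces. The inclusions $B_0\otimes dA\subseteq B'\otimes dA\subseteq B'\otimes\Omega$ give

$$
\frac{B'\otimes\Omega}{B_0\otimes dA}\cong(B'\otimes HC_1(A))\oplus\big((B'/B_0)\otimes dA\big).
$$

Also,

$$
S^2V\otimes\Lambda^2A\cong(S^2V\otimes HC_1(A))\oplus(S^2V\otimes T).
$$

By (3), $B\cong B'\oplus S^2V$, so the two terms containing $HC_1(A)$ add up to $B\otimes HC_1(A)$. This proves (2). ∎

## 3. When the four-term formula holds

Comparing dimensions in (2) gives every true instance of the original statement.

**Corollary.** *Let $W$ be the right side of* (Z)*, and let $X=(B'/B_0)\otimes dA$. Then* (Z) *holds if and only if either $X=0$, or $W$ is infinite-dimensional and $\dim X\le\dim W$. In particular,* (Z) *holds whenever $B_0=B'$ or $dA=0$. For finite-dimensional $L$ and $A$, it holds only in these cases.* ∎

**The classical case.** Let $L$ be finite-dimensional and semisimple in characteristic zero. The trivial $L$-module $B'/B_0$ is a quotient of $\Lambda^3L/Z_3(L)$, which $\partial$ embeds in $\Lambda^2L$. By complete reducibility, $B'/B_0$ is a quotient of $(\Lambda^2L)_L=D^-\cong\Lambda^2V=0$. So (Z) holds for every $A$.

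**A counterexample.** Over any field $K$ of characteristic $\ne2$, take

$$
L=\mathfrak{sl}_2\otimes K[s]/(s^2),\qquad A=K[t]/(t^2).
$$

*The right side of* (Z) *is zero.* The space $\Lambda^2A$ is spanned by $t\wedge1$, which lies in $T$ (take $a=t$ and $b=c=1$). So $HC_1(A)=0$.

The bracket $\Lambda^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is bijective. Thus $\mathfrak{sl}_2$ is perfect, $H_2(\mathfrak{sl}_2)=0$, and every 3-chain of $\mathfrak{sl}_2$ is a cycle. Formula (2) for the pair $(\mathfrak{sl}_2,K[s]/(s^2))$ now gives $H_2(L)=0$. Formula (Z) would give the same, so the refutation of (Z) does not depend on our theorem. Since $L$ is perfect, all four terms of (Z) vanish for $(L,A)$.

*The left side is not zero.* We have $L\otimes A=\mathfrak{sl}_2\otimes C$, where $C=K[s,t]/(s^2,t^2)$. For $p\in C$, let $p_0,p_s,p_t$ be the coefficients of $1,s,t$. Put

$$
\alpha(p,q)=p_sq_t-p_tq_s,\qquad\varphi(xp\wedge yq)=\operatorname{tr}(xy)\,\alpha(p,q)\qquad(x,y\in\mathfrak{sl}_2).
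$$

The form $\alpha$ is alternating and satisfies $\alpha(pq,r)=p_0\alpha(q,r)+q_0\alpha(p,r)$. Hence the cyclic sum of $\alpha(pq,r)$ vanishes. Since $\operatorname{tr}([x,y]z)$ is cyclically invariant, $\varphi$ kills all boundaries. For $h=\operatorname{diag}(1,-1)$, the element $hs\wedge ht$ is a cycle and $\varphi(hs\wedge ht)=2$. Therefore $H_2(L\otimes A)\ne0$.

**Where the original proof fails.** The second assertion of [Z1, Lemma 2.2] is left unproved as "analogous" to the first, and it is used in [Z1, Lemma 3.4]. With $b=c=1$, it implies through the Hopf formula that

$$
[x,y]a\wedge z-[x,y]\wedge za
$$

is always a boundary. In the example above, choose $x,y\in L$ with $[x,y]=hs$, and take $z=h$ and $a=t$. The element becomes $hst\wedge h-hs\wedge ht$. The value of $\varphi$ on it is $-2$, so it is not a boundary.
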